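\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\operatorname{Tr}^+}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Propagation of Gevrey Regularity at Double Characteristics
by a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Bove and Tartakoff on Gevrey and
analytic wave front sets for operators with double characteristics. The
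equation is used at a single point, where a weighted FBI transform of the
solution is largest, and no $L^2$ a priori estimate is needed.
\end{abstract}

\section{Introduction}

Let the principal symbol of a pseudodifferential operator $P$ be nonnegative
and vanish to exactly second order on a manifold $\Sigma$. Then $C^\infty$
hypoellipticity with loss of one derivative is decided by the subprincipal
symbol and the Hamilton map (\cite{Ho75}, \cite{BGH}).

Analytic regularity depends also on the symplectic geometry of $\Sigma$.
Treves \cite{Tr}, Tartakoff \cite{Ta} and M\'etivier \cite{Me} proved analytic
hypoellipticity for symplectic $\Sigma$. If the symplectic form only has
constant rank on $\Sigma$, analytic regularity propagates along the leaves of
its kernel; this is due to M\'etivier, and Sj\"ostrand \cite{Sj83} proved it
with the FBI transform. Bove and Tartakoff \cite{BT} obtained propagation of
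$G^s$ regularity for operators with $G^s$ symbols, $1\le s<2$. They also
treated $G^s$ microhypoellipticity for $s\ge2$, for which they credit earlier
work of Kajitani and Wakabayashi.

Both of the established methods rest on an $L^2$ a priori estimate. In
\cite{BT}, $P$ is put in normal form and the estimate is iterated on localized
high derivatives of the solution. In the FBI method (\cite{Sj83}, \cite{GS};
see \cite{BC} for a concise version for sums of squares), one builds a
calculus of operators on weighted spaces of holomorphic functions, proves the
estimate there, and shows that it survives a deformation of the weight.

The aim of this paper is to prove the two theorems of \cite{BT} without the a
priori estimate and without the calculus. The idea is visible for the harmonic
oscillator. The Bargmann transform turns $\mu(y^2+h^2D_y^2)+h(\lambda-\mu)$
into the \emph{first order} operator $2\mu z\,h\partial_z+h\lambda$. At a
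maximum of $|U|e^{-|z|^2/2h}$, with $U$ holomorphic, we have
$h\partial_zU=\bar zU$. So at that point the operator multiplies $U$ by
$2\mu|z|^2+h\lambda$, a number of modulus at least $ch$ if
$\lambda\notin(-\infty,0]$. This last condition is the hypothesis of
\cite{BT}. For general $P$ we fit the Gaussian of the transform to the Hessian
of the principal symbol. Then $P$ is of first order up to a small multiple of
$h$, and the same first derivative test applies (Proposition \ref{p:max}). We
use no composition of pseudodifferential operators, no conjugation of $P$ to a
normal form, and no almost analytic extension.

That step is the contribution of the paper; the other ideas are borrowed.
Section \ref{s:reg}, where the weight is deformed along a complex Hamilton
flow tangent to $\Sigma$, follows Sj\"ostrand \cite{Sj83} (see also \cite{GS},
\cite{AB}). Gevrey deformations, of size $h^{1-1/s}$, appear in \cite{LL},
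\cite{ABC}, \cite{GJ}, \cite{HLSZ}. The role of the ground state energy goes
back to Melin \cite{Mel}, Wick symbols to Berezin \cite{Be}, and the
evaluation of an equation at a point of maximum modulus to Wiman and Valiron
(see \cite{Ha}). The argument needs hypothesis (H$_2$) below. It does not
reach the more general analytic operators of \cite{Me} and \cite{Sj83}.

Section 2 states the results and Section 3 sets up the transform. Section 4
contains the estimate at a maximum point. The two theorems are deduced in
Sections 5 and 6, and an appendix estimates two Gaussian integrals. We quote
the normal form of a nonnegative quadratic form, the basic identities of the
Bargmann transform, the FBI description of $WF_s$, and the inverse function
and Frobenius theorems in $G^s$.

\section{Assumptions and Statement of Results}

Let $1\le s<\infty$, let $\Omega\subset\R^n$ be open, and let $P=p(x,D)$ have
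a classical symbol $p\sim p_m+p_{m-1}+\cdots$ in $S^m(\Omega\times\R^n)$. We
suppose that, locally uniformly in $x$,
\begin{equation}\label{symbol}
|\partial_x^\alpha\partial_\xi^\beta p(x,\xi)|\le
C^{1+|\alpha+\beta|}(\alpha!\,\beta!)^s\br{\xi}^{m-|\beta|}
\qquad\text{if } |\xi|\ge1 \text{ or } \beta=0,
\end{equation}
and that for $|\xi|\ge1$ the difference $p-p_m$ satisfies the same bounds with
$m-1$ in place of $m$. The classical $G^s$ operators of Boutet de Monvel and
Kr\'ee \cite{BK}, used in \cite{BT}, are of this form once their low
frequencies are removed, which changes $Pu$ by a $G^s$ function. We take
$u\in\mathcal E'(\Omega)$. As usual, a general distribution is first
multiplied by a cutoff equal to $1$ near the point considered.

Let $\sigma=d\xi\wedge dx$ and let $H_f$ be the Hamilton field of $f$. The
assumptions are those of \cite{BT}.
\begin{description}
\item[(H$_1$)] $p_m\ge0$; the set $\Sigma=\{p_m=0\}$ is a $G^s$ submanifold of
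$T^*\Omega\setminus0$; locally $p_m\ge c\dist(\cdot,\Sigma)^2$ with $c>0$; and
$\sigma|_\Sigma$ has constant rank.
\item[(H$_2$)] On $\Sigma$ we have $p^{\rm sub}+\tp\notin(-\infty,0]$.
\end{description}
Here $p^{\rm sub}=p_{m-1}+\frac i2\sum_j\partial_{x_j}\partial_{\xi_j}p_m$, and
$\tp=\sum\mu_j$, where $\pm i\mu_j$, $\mu_j>0$, are the nonzero eigenvalues of
the Hamilton map, that is, of the linearization of $\frac12H_{p_m}$.

The kernel of $\sigma|_\Sigma$ defines a foliation of $\Sigma$. Fix
$\rho_0=(x_0,\xi_0)\in\Sigma$ and let $\Gamma$ be the leaf through $\rho_0$.

\begin{theorem}\label{t:1}
Assume {\rm(H$_1$), (H$_2$)}, $1\le s<2$ and $\rho_0\notin WF_s(Pu)$. If
$\Gamma\cap(W\setminus\{\rho_0\})$ is disjoint from $WF_s(u)$ for some
neighborhood $W$ of $\rho_0$, then $\rho_0\notin WF_s(u)$.
\end{theorem}

\begin{theorem}\label{t:2}
Assume {\rm(H$_1$), (H$_2$)}, $s\ge2$ and $\rho_0\notin WF_s(Pu)$. Then
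$\rho_0\notin WF_s(u)$.
\end{theorem}

\begin{remark}
These are Theorems 2.1 and 2.2 of \cite{BT}. If $\Sigma$ is symplectic then
$\Gamma=\{\rho_0\}$, and they give $G^s$ microhypoellipticity for every
$s\ge1$.
\end{remark}

\section{Technical Preliminaries}

\subsection{Constants and scales}

The parameter $h>0$ is always small enough. The positive constants $C,c$ may
change from line to line. They do not depend on $h$, on the orders of
derivatives, or on the parameter $\eps$ of Section \ref{s:reg}. A family $b_h$
is \emph{uniformly $G^s$} on a set if
$|\partial^\alpha b_h|\le C^{1+|\alpha|}\alpha!^s$ there. We use two lengths,
both equal to $1$ when $s=1$:
\begin{equation}\label{scales}
\tau=h^{1-1/s}\ \le\ R=h^{\frac{s-1}{2s-1}}\ \le\ 1,\qquad
R^2/h=(R/h)^{1/s}=h^{-\frac1{2s-1}}.
\end{equation}

Multiplying $p$ by a smooth cutoff equal to $1$ near $x_0$, we may assume that
it has compact support in $x$. Put $P_h=h^mP=p_h(x,hD)$, where
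$p_h(x,\xi)=h^mp(x,\xi/h)$. Near $\rho_0$, the family $(p_h-p_m)/h$ is
uniformly $G^s$ and equals $p_{m-1}+O(h)$. Moreover
\begin{align}
|\partial_x^\alpha p_h|&\le C^{1+|\alpha|}\alpha!^s(\br{\xi}/h)^{|m|}
&&\text{for $x$ near $x_0$ and all $\xi$,}\label{px}\\
|\partial_{x,\xi}^\alpha p_h|&\le C_\alpha h^{-|\alpha|}(\br{\xi}/h)^{|m|}
&&\text{everywhere.}\label{pcrude}
\end{align}

Let $\lambda=(p^{\rm sub}+\tp)(\rho_0)$. By (H$_2$), the segment from $1$ to
$\lambda$ is at a distance $c_0>0$ from the origin, so
\begin{equation}\label{c0}
|a+h\lambda|\ge c_0(a+h),\qquad a\ge0.
\end{equation}
We define $\nu>0$ once and for all by
\begin{equation}\label{nu}
4^{n+1}n\nu=c_0/8.
\end{equation}

\subsection{The choice of the Gaussian}

Let $Q(Y)=\frac12p_m''(\rho_0)Y\cdot Y$. Since $Q\ge0$, there are linear
symplectic coordinates $(y,\eta)$ on $\R^{2n}$ in which
\begin{equation}\label{Q}
Q=\sum_{j\le n_1}\mu_j(y_j^2+\eta_j^2)+\nu\sum_{n_1<j\le n_1+n_2}y_j^2 .
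\end{equation}
With $1$ in place of $\nu$ this is \cite[Theorem 21.5.3]{Ho}, and a symplectic
dilation produces the factor $\nu$. We identify $\R^{2n}$ with $\C^n$ by
$z=(y-i\eta)/\sqrt2$. The complexification of $\R^{2n}$ is then
$\C^{2n}_{z,\zeta}$, with real points $\zeta=\bar z$. The first sum in
\eqref{Q} is $\sum2\mu_jz_j\bar z_j$, so in the operator norm
\begin{equation}\label{Qsmall}
\|\partial_{\bar z}^2Q\|\le\nu .
\end{equation}

Let $\phi(x)$ correspond to $\pi^{-n/4}e^{-y^2/2}$ under the metaplectic
operator of this linear change of coordinates. It is a Gaussian
$\mathrm{const}\cdot e^{iAx\cdot x}$, $\Im A>0$, of norm $1$. The Weyl
quantization is metaplectically invariant, so
\begin{equation}\label{energy}
\br{Q^w\phi,\phi}=\sum\mu_j+n_2\nu/2 .
\end{equation}
If $z$ corresponds to $(x,\xi)$, put
\[
\phi_z(X)=h^{-n/4}e^{i\xi\cdot(X-x/2)/h}\,\phi\big((X-x)/\sqrt h\big),
\qquad Tu(z)=\br{u,\phi_z}.
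\]
The scalar product is antilinear in its second argument, the dot product is
bilinear, and $dz$, $dw$ in integrals denote Lebesgue measure on $\C^n$. Up to
the metaplectic operator and normalization, $T$ is the Bargmann transform.
Thus (\cite[Chapters 1 and 4]{Fo}) $z\mapsto e^{|z|^2/2h}\phi_z$ is
antiholomorphic with values in $\mathcal S$, and for $u\in\mathcal E'$,
$v\in\mathcal S$,
\begin{equation}\label{barg}
\br{\phi_w,\phi_z}=e^{(z\cdot\bar w-|z|^2/2-|w|^2/2)/h},\qquad
\br{u,v}=(\pi h)^{-n}\int Tu\,\overline{Tv}\,dz .
\end{equation}
Since $u$ has finite order, there is an $M$ such that
\begin{equation}\label{temp}
|Tu(z)|\le C(\br{z}/h)^M .
\end{equation}
We use the standard description of the Gevrey wave front set: for
$\rho\in T^*\R^n\setminus0$,
\begin{equation}\label{WF}
\rho\notin WF_s(u)\iff |Tu|\le Ce^{-ch^{-1/s}}
\text{ in a fixed neighborhood of }\rho .
\end{equation}
See \cite[\S6]{Sj82} for $s=1$ and \cite{GJ} for $s\ge1$; in \cite{BC} it
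serves as the definition. It is usually stated for $\pi^{-n/4}e^{-x^2/2}$, but
the Gaussian is immaterial. Indeed, the second identity in \eqref{barg} holds
for every normalized Gaussian, and any two of them satisfy
$|\br{\phi'_w,\phi_z}|\le Ce^{-c|z-w|^2/h}$.

\subsection{The Wick symbol}

Define the kernel $K$ and the Wick symbol $F$ of $P_h$ by
\begin{equation}\label{KF}
K(z,w)=\br{P_h\phi_w,\phi_z}=F(z,\bar w)\,\br{\phi_w,\phi_z}.
\end{equation}
Then $F(z,\zeta)$ is entire. For $Y=(a,b)\in\R^{2n}$ let
$g(Y)=(2\pi)^{-n}e^{ia\cdot b}\,\overline{\phi(a)}\,\hat\phi(b)$. This is an
even, decaying complex Gaussian, and $\int qg\,dY=\br{q(x,D)\phi,\phi}$ for
polynomials $q$. In particular $\int g\,dY=1$. Let $z,w$ correspond to
$(x,\xi)$, $(x',\xi')$. Writing out $p_h(x,hD)\phi_w$ and centering the
integration at $(x,\xi')$, we find
\begin{equation}\label{K}
K(z,w)=e^{i\vartheta}\int p_h\big((x,\xi')+\sqrt h\,Y\big)\,g(Y)\,
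e^{i(a\cdot(\xi'-\xi)+b\cdot(x-x'))/\sqrt h}\,dY,
\end{equation}
where $\vartheta=(2x\cdot\xi'-x\cdot\xi-x'\cdot\xi')/2h$. In particular, at
real points,
\begin{equation}\label{Fconv}
F(\rho)=\int p_h(\rho+\sqrt h\,Y)\,g(Y)\,dY .
\end{equation}

\begin{proposition}\label{p:wick}
There is a ball $\omega\subset\C^n$ centered at $\rho_0$ with the following
properties.
\begin{enumerate}
\item[\rm(a)] On $\omega$ we have $F=p_m+hf$, where $f$ is uniformly $G^s$ and
$|f-\lambda|\le c_0/4$.
\item[\rm(b)] At the points of $\C^{2n}$ within distance $cR$ of $\omega$,
each derivative of $F$ is bounded uniformly in $h$, and
$\|\partial_\zeta^2F\|\le2\nu$.
\item[\rm(c)] For each $c'\in(0,1]$ there is $c>0$ such that, for
$z\in\omega$, $|z-w|\ge c'R$ and all $N$,
\[
|K(z,w)|\le C_N\br{w}^{-N}e^{-c(d/h)^{1/s}},\qquad d=\min(|z-w|,1).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (c) is Lemma \ref{l:off}. Lemma \ref{l:reg}, applied to \eqref{Fconv},
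shows that $f$ is uniformly $G^s$ and that the derivatives in (b) are bounded.
By \eqref{Fconv} and Taylor's formula, as $h\to0$,
\[
f(\rho_0)\to p_{m-1}(\rho_0)+\br{Q(x,D)\phi,\phi}=\lambda+n_2\nu/2 .
\]
Here we used $Q(x,D)=Q^w+\frac i2\sum\partial_{x_j}\partial_{\xi_j}Q$ and
\eqref{energy}. Also $\partial_\zeta^2F(\rho_0)\to\partial_{\bar z}^2Q$. Now
$n_2\nu/2<c_0/8$ and \eqref{Qsmall} holds, while $f$ and $\partial_\zeta^2F$
are uniformly Lipschitz. The two remaining inequalities follow on shrinking
$\omega$ and $c$.
\end{proof}

\section{The estimate at a maximum point}

\begin{proposition}\label{p:max}
Let $u\in\mathcal E'$ and $0<\delta\le1$. There are $\eps_0,c,C>0$ such that
the following holds for small $h$. Let $z\in\omega$, and let $\psi$ be a real
$C^2$ function on the ball of center $z$ and radius $\delta$, with
$|\psi'|+\|\psi''\|\le\eps_0\tau$. If the maximum of $|Tu|e^{-\psi/h}$ over
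this ball is attained at $z$, then
\[
\big|TP_hu(z)-F\big(z,\bar z+2\partial_z\psi(z)\big)\,Tu(z)\big|
\le\frac{c_0}4\,h\,|Tu(z)|+Ce^{-ch^{-1/s}} .
\]
\end{proposition}

\begin{proof}
Put $\ell=2\partial_z\psi(z)$ and $\zeta=\bar z+\ell$, so that
$|\ell|\le\eps_0\tau$. With $U(v)=e^{|v|^2/2h}Tu(v)$, the function
$V(w)=U(z+w)e^{-(\zeta\cdot w+|z|^2/2)/h}$ is entire, and
\begin{equation}\label{V}
V(0)=Tu(z),\qquad |V(w)|=|Tu(z+w)|\,e^{(|w|^2/2-\Re\ell\cdot w)/h}.
\end{equation}
We first prove the identity
\begin{equation}\label{rep}
TP_hu(z)=(\pi h)^{-n}\int F(z,\zeta+\bar w)\,V(w)\,e^{-|w|^2/h}\,dw .
\end{equation}
Consider the entire function
$I(v,\theta)=F(z,\theta)U(v)e^{((z-v)\cdot\theta-|z|^2/2)/h}$. By \eqref{barg}
and \eqref{KF},
\[
I(v,\bar v)=K(z,v)Tu(v),\qquad
|I(v,\theta)|=|K(z,\bar\theta)|\,|Tu(v)|\,e^{|v-\bar\theta|^2/2h}.
\]
Since $K(z,\cdot)$ decreases rapidly,
$J(v,\theta)=(\pi h)^{-n}\int I(v+w,\theta+\bar w)\,dw$ converges locally
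uniformly and is entire. On $\theta=\bar v$ it equals
$\br{u,P_h^*\phi_z}=TP_hu(z)$, by a translation and \eqref{barg}. Hence $J$ is
constant, and its value at $(z,\zeta)$ gives \eqref{rep}. We also see that the
integrand in \eqref{rep} has modulus
\begin{equation}\label{mod}
|K(z,z+w+\bar\ell)|\,|Tu(z+w)|\,e^{|\ell|^2/2h}.
\end{equation}

Fix $c_1\in(0,\delta]$ such that Proposition \ref{p:wick}(b) applies at
$(z,\bar z+v)$ whenever $|v|\le2c_1R$. Take $\eps_0\le c_1/2$, so that
$|\ell|\le c_1R/2$. We split \eqref{rep} into three regions.

\smallskip\noindent\emph{(i) $|w|\le c_1R$.}
The maximum property, Taylor's formula for $\psi$ and \eqref{V} give
\[
|V(w)|\le|V(0)|\,e^{3|w|^2/4h}.
\]
Since $V$ is holomorphic, this forces $V'(0)=0$. By Proposition
\ref{p:wick}(b),
\[
F(z,\zeta+\bar w)=F(z,\zeta)+\partial_\zeta F(z,\zeta)\cdot\bar w+F_2(w),
\qquad|F_2(w)|\le\nu|w|^2 .
\]
Average over the rotations $w\mapsto e^{it}w$. The first term contributes
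$F(z,\zeta)V(0)(1+O(h^\infty))$, by \eqref{scales}; recall that $F(z,\zeta)$
is bounded. The second term sees only the linear part of $V$, so it
contributes $0$. The third contributes at most
\[
\nu|V(0)|\,(\pi h)^{-n}\int|w|^2e^{-|w|^2/4h}\,dw
=4^{n+1}n\nu\,h|V(0)|=\frac{c_0}8\,h|V(0)| .
\]

\smallskip\noindent\emph{(ii) $c_1R\le|w|\le\delta$.}
Here $|w+\bar\ell|\ge|w|/2$, so the first factor of \eqref{mod} is at most
$Ce^{-c(|w|/h)^{1/s}}$, by Proposition \ref{p:wick}(c) with $c'=c_1/2$. By the
maximum property and $|\ell|\le|w|$, the product of the other two factors is
at most $|Tu(z)|e^{2\eps_0\tau|w|/h}$. Since $|w|\le1$, we have
$\tau|w|/h\le(|w|/h)^{1/s}$. For small $\eps_0$ this region therefore
contributes $O(h^\infty)|Tu(z)|$, by \eqref{scales}.

\smallskip\noindent\emph{(iii) $|w|\ge\delta$.}
Here $|w+\bar\ell|\ge\delta/2$ and $|\ell|^2/h\le\eps_0^2h^{-1/s}$. By
Proposition \ref{p:wick}(c) and \eqref{temp}, for small $\eps_0$ this region
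contributes at most $Ce^{-ch^{-1/s}}$.

\smallskip
Adding the three contributions proves the proposition.
\end{proof}

\section{Gevrey Regularity}\label{s:reg}

In Sections \ref{s:w} and \ref{s:use}, $r\ge0$ is a $G^s$ function near
$\rho_0$, not necessarily homogeneous, and we assume that
\begin{equation}\label{adm}
\text{either $H_r$ is tangent to $\Sigma$, or $s\ge2$.}
\end{equation}

\subsection{The weights}\label{s:w}

We need a weight close to a multiple of $r$ for which the factor $F$ in
Proposition \ref{p:max} dominates the error.

\begin{lemma}\label{l:weight}
There is a ball $B\subset\omega$ centered at $\rho_0$ such that, for all small
$\eps,h>0$ and $t=\eps\tau$, some real $\psi\in C^\infty(B)$ satisfies
\begin{gather}
|\psi-tr|\le Ct(t+h),\qquad|\psi'|+\|\psi''\|\le Ct,\label{psi}\\
\big|F\big(z,\bar z+2\partial_z\psi(z)\big)\big|\ge c_0h/2,
\qquad z\in B.\label{lower}
\end{gather}
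\end{lemma}

\begin{proof}
If $s=1$, let $r_h$ be the holomorphic extension of $r$. If $s>1$, extend $r$
by zero outside a small ball and let $r_h=\tilde r$ be as in Lemma
\ref{l:reg}. Take $B$ so small that the doubled ball $2B$ lies well inside all
the neighborhoods involved. Then $r_h=r+O(h)$ in $C^\infty(2B)$, and each
derivative of $r_h$ is uniformly bounded within distance $cR$ of $2B$ in
$\C^{2n}$.

Let $\kappa_t=(z_t,\zeta_t)$ be the flow of the holomorphic vector field
\[
iH_{r_h}=\partial_zr_h\cdot\partial_\zeta-\partial_\zeta r_h\cdot\partial_z .
\]
Its speed is bounded and $t\le\eps R$. So for small $\eps$ the trajectories
from $2B$ stay, up to time $t$, where the bounds on $r_h$ and $F$ hold, and
each derivative of the flow is uniformly bounded. For $\rho=(z,\bar z)$ in
$2B$, the functions $z_t-z$ and $\zeta_t-\bar z_t$ are $O(t)$ in $C^1$, and
\[
\zeta_t-\bar z_t=2t\,\partial_zr+O(t^2+th).
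\]
Hence $\kappa_t(2B)$ contains a graph $\{(z,\bar z+\ell(z)):z\in B\}$, where
$\ell=O(t)$ in $C^1$ and $\ell=2t\partial_zr+O(t^2+th)$. The two-form
$\Re(d\zeta\wedge dz)$ vanishes on $\zeta=\bar z$ and is preserved by the
flow, so it vanishes on this graph. This says that $\Re\sum\ell_j\,dz_j$ is
closed. Its primitive $\psi$ with $\psi(\rho_0)=tr(\rho_0)$ satisfies
$2\partial_z\psi=\ell$ and \eqref{psi}.

By Proposition \ref{p:wick}(a) and \eqref{c0}, we have
$|F|\ge\frac34c_0(p_m+h)$ on $2B$. So \eqref{lower} follows, for small $\eps$,
from
\begin{equation}\label{stab}
|F(\kappa_t\rho)-F(\rho)|\le C\eps\,(p_m(\rho)+h),\qquad\rho\in2B .
\end{equation}

If $s\ge2$ then $t\le\eps\sqrt h$, and $|dF|\le C(\sqrt{p_m}+h)$ on $2B$. The
left side of \eqref{stab} is at most $C(t\sqrt{p_m}+th+t^2)$, which suffices.

If $s<2$ then $H_r$ is tangent to $\Sigma$. Every $H_r^jp_m$ therefore
vanishes to second order on $\Sigma$, and is $O(p_m)$ by (H$_1$).

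For $1<s<2$, fix $N$ with $\tau^N\le h$. On $2B$ we have
$H_{r_h}^jF=H_r^jp_m+O(h)=O(p_m+h)$ for $j<N$. Taylor's formula in $t$ bounds
the left side of \eqref{stab} by $Ct(p_m+h)+Ct^N$, which suffices.

For $s=1$, the identity $F=p_m+hf$ extends to a fixed complex neighborhood, on
which $df$ is bounded. So $hf$ changes by $O(th)$ along the flow. The function
$p_m\circ\kappa_t-p_m=\sum_{j\ge1}(it)^jH_r^jp_m/j!$ is analytic in $(t,\rho)$
and independent of $h$. It vanishes at $t=0$, and to second order on $\Sigma$.
Hence it is $O(tp_m)$, and \eqref{stab} holds in this case too.
\end{proof}

\subsection{The use of the maximum principle}\label{s:use}

\begin{proposition}\label{p:prop}
Let $W\Subset B$ be open. Suppose that $\overline W\cap WF_s(Pu)=\emptyset$
and that $\partial W\cap\{r=0\}\cap WF_s(u)=\emptyset$. Then
$W\cap\{r=0\}\cap WF_s(u)=\emptyset$.
\end{proposition}

\begin{proof}
Put $W_\delta=\{z:\dist(z,W)\le\delta\}$ and
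$S_\delta=(W_\delta\setminus W)\cap\{r\le3\delta\}$. As $\delta\to0$, the
compact sets $S_\delta$ decrease to $\partial W\cap\{r=0\}$. Fix $\delta\le1$
such that $W_\delta\subset B$ and $S_\delta\cap WF_s(u)=\emptyset$. By
\eqref{WF},
\begin{equation}\label{known}
|Tu|\le Ce^{-ch^{-1/s}}\ \text{ on }S_\delta,\qquad
|TP_hu|\le Ce^{-ch^{-1/s}}\ \text{ on }\overline W .
\end{equation}
Take $\psi$ from Lemma \ref{l:weight} and put $\Psi=\psi-2\delta t$. For small
$\eps$ and $h$, \eqref{psi} gives $|\psi'|+\|\psi''\|\le\eps_0\tau$ and
\begin{equation}\label{Psi}
r-\tfrac52\delta\ \le\ \frac{\Psi/h}{\eps h^{-1/s}}\ \le\ r-\tfrac32\delta .
\end{equation}
Let $z$ be a point where $|Tu|e^{-\Psi/h}$ attains its maximum over
$W_\delta$. We claim that, for a fixed small $\eps$, this maximum tends to $0$
with $h$.

If $r(z)>3\delta$, it is at most $Ch^{-M}e^{-\eps\delta h^{-1/s}/2}$, by
\eqref{temp} and \eqref{Psi}. Otherwise $z\in S_\delta$ or $z\in W$. If
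$z\in W$, the ball of radius $\delta$ about $z$ lies in $W_\delta$, so
Proposition \ref{p:max} and \eqref{lower} give
\[
\frac{c_0}4\,h\,|Tu(z)|\le|TP_hu(z)|+Ce^{-ch^{-1/s}} .
\]
In both cases \eqref{known} yields $|Tu(z)|\le Ce^{-ch^{-1/s}}$, with $c$
independent of $\eps$. Since $e^{-\Psi/h}\le e^{3\eps h^{-1/s}}$, the claim
holds once $3\eps<c$.

Thus $|Tu|\le e^{\Psi/h}$ on $W_\delta$ for small $h$. On the open set
$W\cap\{r<\delta\}$, \eqref{Psi} now gives
$|Tu|\le e^{-\eps\delta h^{-1/s}/2}$, and we conclude by \eqref{WF}.
\end{proof}

\subsection{An equation for the leaf and the end of the proof of Theorem
\ref{t:1}}

The inverse function theorem and the regularity theorem for flows hold in
$G^s$ (\cite{Ko1}, \cite{Ko2}), and hence so does the Frobenius theorem. The
foliation of $\Sigma$ has tangent bundle
$\mathcal N=T\Sigma\cap T\Sigma^\sigma$, where $T\Sigma^\sigma$ is the
symplectic orthogonal of $T\Sigma$. So near $\rho_0$ there are $G^s$ functions
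$\gamma_j$ on $\Sigma$, with $d\gamma_j=0$ on $\mathcal N$, whose common zero
set is a neighborhood of $\rho_0$ in $\Gamma$.

Using Euclidean orthogonal complements, put
\[
E=(T\Sigma^\sigma\cap\mathcal N^\perp)\oplus(T\Sigma+T\Sigma^\sigma)^\perp .
\]
By the constant rank assumption this is a $G^s$ bundle over $\Sigma$. It is
complementary to $T\Sigma$, and $T\Sigma^\sigma\subset\mathcal N\oplus E$.
Extend $\gamma_j$ to a $G^s$ function near $\rho_0$ by setting
$\gamma_j(\rho+v)=\gamma_j(\rho)$ for $\rho\in\Sigma$ and small $v\in E_\rho$.
Along $\Sigma$, $d\gamma_j$ then annihilates $T\Sigma^\sigma$, which means
that $H_{\gamma_j}$ is tangent to $\Sigma$. Since $H_{p_m}=0$ on $\Sigma$, the
function
\[
r=p_m+\sum_j\gamma_j^2
\]
satisfies \eqref{adm}. It is nonnegative, and
$\rho_0\in\{r=0\}\subset\Gamma$.

Under the hypotheses of Theorem \ref{t:1}, Proposition \ref{p:prop} applies to
this $r$ and to every sufficiently small ball centered at $\rho_0$. Hence
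$\rho_0\notin WF_s(u)$. \qed

\section{Proof of Theorem \ref{t:2}}

For $s\ge2$, condition \eqref{adm} puts no restriction on $r$. Take
$r(z)=|z-\rho_0|^2$, and let $W\Subset B$ be a ball centered at $\rho_0$ whose
closure misses $WF_s(Pu)$. Since $r>0$ on $\partial W$, Proposition
\ref{p:prop} gives $\rho_0\notin WF_s(u)$. \qed

\appendix
\section{Appendix}

We prove here the two estimates used in Proposition \ref{p:wick}. They are of
a standard kind and involve neither (H$_1$) nor (H$_2$). Cauchy's inequalities
on polydiscs of radius $\sqrt{|\alpha|}$ give
\begin{equation}\label{g}
|\partial^\alpha g(Y)|\le C(Ck)^{|\alpha|/2}e^{-c|Y|^2},\qquad|\alpha|\le k .
\end{equation}
Given two concentric balls, there are Ehrenpreis cutoffs $0\le\chi_k\le1$,
equal to $1$ on the smaller ball and supported in the larger, with
$|\partial^\alpha\chi_k|\le(Ck)^{|\alpha|}$ for $|\alpha|\le k$
(\cite[Theorem 1.4.2]{Ho}). If $b$ is uniformly $G^s$ on the larger ball, then
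\begin{equation}\label{chib}
|\partial^\alpha(\chi_kb)|\le C(Ck^s)^{|\alpha|},\qquad|\alpha|\le k .
\end{equation}

\begin{lemma}\label{l:reg}
Let $b=b_h$ be measurable on $\R^{2n}$ and uniformly $G^s$ near $\rho_0$, with
$|b(\rho)|\le C(\br{\rho}/h)^{M}$ for some $M$. Then
$\tilde b(\rho)=\int b(\rho+\sqrt h\,Y)g(Y)\,dY$ extends to an entire
function, and for some ball $\omega$ centered at $\rho_0$:
\begin{enumerate}
\item[\rm(a)] $(\tilde b-b)/h$ is uniformly $G^s$ on $\omega$;
\item[\rm(b)] each derivative of $\tilde b$ is bounded, uniformly in $h$, at
the complex points within distance $cR$ of $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\tilde b$ is a convolution with a Gaussian, so it is entire. Let
$k=|\alpha|+2$, take $\chi_k=1$ on $2\omega$, and write $b=b_1+b_2$ with
$b_1=\chi_kb$. We estimate derivatives on $\omega$.

In $\tilde b_2$ only $|Y|\ge c/\sqrt h$ occurs. Moving the derivatives onto
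$g$, we get
\[
|\partial^\alpha\tilde b_2|\le C(Ck/h)^{|\alpha|/2}e^{-c/h}\le h(Ck)^k .
\]
Since $g$ is even with integral $1$, Taylor's formula of order two and
\eqref{chib} give $|\partial^\alpha(\tilde b_1-b)|\le h(Ck^s)^k$. This proves
(a).

In $\tilde b_1$ the derivatives may be put either on $b_1$ or on $g$, so
$|\partial^\alpha\tilde b_1|\le C^k\min(k^s,\sqrt{k/h})^k$. By \eqref{scales},
$k^s\le k/R$ when $k\le R^2/h$, and $\sqrt{k/h}\le k/R$ when $k\ge R^2/h$.
Hence
\[
|\partial^\alpha\tilde b|\le C^k\min(k^s,k/R)^k .
\]
Apply this to $\alpha+\beta$, with $k=|\alpha|+|\beta|+2$:
\[
|\partial^\alpha\partial^\beta\tilde b|
\le C^kk^{s(|\beta|+2)}(k/R)^{|\alpha|}
\le C_\beta\,(C/R)^{|\alpha|}\,|\alpha|! .
\]
Summing the Taylor series of $\partial^\beta\tilde b$ proves (b).
\end{proof}

\begin{lemma}\label{l:off}
Proposition {\rm\ref{p:wick}(c)} holds if $\omega$ is small enough.
\end{lemma}

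\begin{proof}
Put $L=(d/h)^{1/s}$. From $c'R\le d\le1$ and \eqref{scales} we get
\begin{equation}\label{L}
ch^{-1/(2s-1)}\le L\le Cd^2/h\le C/h .
\end{equation}
Fix a small $\delta_0>0$ and let $\omega$ lie within distance $\delta_0$ of
$\rho_0$. In \eqref{K} replace $p_h$ by $\chi_kp_h$, where $\chi_k$ is
associated with the balls of radii $\delta_0/2$ and $\delta_0$ about
$(x,\xi')$. By \eqref{pcrude}, the error is at most
$C(\br{w}/h)^{|m|}e^{-c/h}$.

We integrate by parts $k$ times in one coordinate of $Y=(a,b)$. If
$|\xi'-\xi|\le\delta_0$, then $\chi_k$ is supported near $\rho_0$, where $p_h$
is uniformly $G^s$, and we choose the coordinate with the largest frequency in
\eqref{K}. If $|\xi'-\xi|>\delta_0$, we choose the $a_j$ with the largest
frequency and use \eqref{px}. In both cases the frequency is at least
$cd/\sqrt h$. By \eqref{g} and Leibniz' formula, as in \eqref{chib},
\[
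|K(z,w)|\le C(\br{w}/h)^{|m|}
\left[\Big(C\,\frac{hk^s+\sqrt{hk}}{d}\Big)^k+e^{-c/h}\right].
\]
Take $k=\lfloor\theta L\rfloor$ with $\theta>0$ small and fixed. By \eqref{L},
the square bracket is at most $Ce^{-cL}$.

On the other hand, integration by parts in \eqref{K} with no cutoff, using
\eqref{pcrude}, gives $|K(z,w)|\le C_N(\br{w}/h)^{|m|}\br{w}^{-N}$ for every
$N$. Take the geometric mean of the two bounds. By \eqref{L}, the factor
$h^{-|m|}$ is absorbed in the exponential.
\end{proof}

\end{document}
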